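\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Om}{\overline\Omega}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
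\title{\bf The principal eigenvalue of an age-structured operator: joint limits of diffusion and advection in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the principal eigenvalue of an age-structured operator with diffusion rate $d$ and advection rate $\La$ in a bounded domain of any dimension. For hyperbolic advection fields, which need not be gradients and may have limit cycles or chaotic attractors, we determine its asymptotic behavior in every limit of the pair $(d,\La)$. Three of the five regimes require no hyperbolicity. In particular, we solve the joint limit problem left open by Kang, Peng and Zhou for a one-signed field on an interval. On an interval we also find the large advection limit for every continuous field that vanishes on no subinterval. The proofs rest on an almost additive functional of the paths of the underlying diffusion.

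\medskip\noindent{\em Key words:} Age structure; Principal eigenvalue; Joint limits; Hyperbolic flow; Metastability.

\smallskip\noindent{\em AMS subject classifications:} 35P15, 35B25, 37D20, 60F10, 92D25
\end{abstract}

\tableofcontents

\section{Introduction}
A population carried by a river or by the wind disperses at random, drifts with the flow, and reproduces and dies at rates that depend on age. Its persistence is decided by the sign of a principal eigenvalue. Without age structure, the dependence of this eigenvalue on diffusion and advection has been studied at length. Large advection was treated by Berestycki, Hamel and Nadirashvili \cite{BHN} for incompressible flows, by Chen and Lou \cite{CL08} for nondegenerate gradient flows, by Peng and Zhou \cite{PZ} for degenerate flows on an interval, and by Liu, Lou and Zhou \cite{LLZ} for planar flows. Small diffusion was treated by Kifer \cite{Ki} for hyperbolic flows, and by Chen and Lou \cite{CL12}, who also let both rates vary, for gradient flows. See \cite{LLPZ1,LLPZ2} for time-periodic operators and \cite{Liu} for systems.

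Age-structured diffusion models go back to Gurtin \cite{Gu}, and their principal eigenvalue was studied in \cite{GC,Ka}. We consider the problem
\begin{equation}\label{linear}
\begin{cases}
u_a=d\Delta u+\La q(x)\cdot\nabla u-\mu(a,x)u-\la u,&(a,x)\in(0,a_c)\times\Omega,\\
\partial_nu=0,&(a,x)\in(0,a_c)\times\partial\Omega,\\
u(0,x)=\int_0^{a_c}\be(a,x)u(a,x)\,da,&x\in\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$ is a bounded smooth domain with outer normal $n$, $q\in C(\Om,\R^N)$, $d>0$ and $\La\ge0$. Negative $\La$ is covered by changing the sign of $q$. The number $a_c<\infty$ is the last reproductive age; later ages do not affect the eigenvalue \cite[Remark 3.1]{KPZ}. The following assumption is always in force.

\begin{assumption}
The birth and death rates satisfy $\be,\mu\in C(\Om,L^\infty_+(0,a_c))$, and $\underline\be(a):=\min_x\be(a,x)$ is positive on a set of positive measure.
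\end{assumption}

We use bounded Borel versions of $\be,\mu$ that are continuous in $x$ uniformly in $a$. The principal eigenvalue $\la_0=\la_0(d,\La)$ is the unique $\la$ for which \eqref{linear} has a positive solution.

The closest earlier work is that of Kang, Peng and Zhou \cite{KPZ}. For $\Omega=(0,1)$ and $q>0$, they found the limits of $\la_0$ when one rate is fixed and the other tends to an extreme. They left open the case in which both rates vary, apart from $d\to\infty$ with $\La^2/d\to0$, and they did not treat fields that vanish or change sign.

We determine all joint limits, in any dimension, for hyperbolic fields. Several of them have no counterpart in \cite{KPZ}. For example, on an attracting cycle a slow flow averages the local growth rate, whereas a fast flow averages the birth and death rates. If there are several attractors and $d\ll\La\lesssim d\log d$, the limit is an age-structured patch model.

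Super- and sub-solutions of separated form, as used in \cite{KPZ}, are not suited to recurrent flows. Instead we write $\la_0$ as the growth rate of the expectation of an almost additive path functional. We approximate this functional by additive ones, as in \cite{Cu}, and discard the paths that are superexponentially unlikely, as in \cite{KOV}. The main elliptic input is a Neumann version of Kifer's theorem \cite{Ki}, proved in the appendix by adapting the volume lemma of Bowen and Ruelle \cite{BR}. The patch model uses ideas from metastability \cite{FW,BEGK,LMS}. Remark \ref{scope} says what is not covered.

Section \ref{MR} states the results. Section \ref{Pre} develops the path representation, and Section \ref{EA} proves the theorems.

\section{Main results}\label{MR}
Put $L=d\Delta+\La q\cdot\nabla$ and, when $\La>0$, $\ep=d/\La$. For $V\in C(\Om)$, let $\sigma(V)$ be the principal Neumann eigenvalue in $L\phi+V\phi=\sigma\phi$. For a probability measure $\nu$ on $\Om$, write $\nu(f)=\int f\,d\nu$, and let $\be(a,\nu)$, $\mu(a,\nu)$ be the averages of the rates. Define $\al_\nu$ by
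\[
\int_0^{a_c}\be(a,\nu)e^{-\al_\nu a}e^{-\int_0^a\mu(s,\nu)ds}\,da=1 .
\]
The continuous function $\al(x):=\al_{\de_x}$ is the local growth rate.

\subsection{Results for general flows}
Set $\hat q=q$ in $\Omega$ and $\hat q=q-(q\cdot n)^+n$ on $\partial\Omega$. If $q$ is Lipschitz, then $\dot\xi=\hat q(\xi)$ defines a continuous semiflow $\vp_t$ on $\Om$. Let $\mathcal I$ be the set of its invariant probability measures.

\begin{assumption}\label{H}
The field $q$ is Lipschitz. There are disjoint compact invariant sets $K_1,\dots,K_l$ and a function $\Psi\in C(\Om)$, constant on each $K_i$, such that $\Psi(\vp_tx)<\Psi(x)$ for $t>0$ and $x\notin\bigcup K_i$. Each $K_i$ is one of the following:
\begin{itemize}
\item[\rm(a)] an attractor (it attracts a neighborhood uniformly) with exactly one invariant probability measure;
\item[\rm(b)] a hyperbolic rest point or a hyperbolic basic set in $\Omega$, near which $q$ is $C^2$;
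\item[\rm(c)] a hyperbolic zero of the tangential part of $q$ on $\partial\Omega$, at which $q\cdot n>0$ and near which $q$ is $C^2$.
\end{itemize}
\end{assumption}

This holds if $N=1$ and $q\in C^2$ has only simple interior zeros. It holds for $q=\nabla m$ if $m\in C^3$ and $m|_{\partial\Omega}$ are Morse functions and $\nabla m\ne0$ on $\partial\Omega$. It also holds for inward pointing $C^2$ Axiom A fields without cycles.

Every $\nu\in\mathcal I$ is carried by $\bigcup K_i$. For $\nu$ on a set of type (a), put $I(\nu)=0$. For types (b) and (c), put
\[
I(\nu)=\nu(\log J_1)-h_\nu(\vp_1),
\]
where $h_\nu$ is the entropy and $J_t$ is the Jacobian of $\vp_t$ on the unstable space (within $\partial\Omega$ for type (c)). Extend $I$ affinely to $\mathcal I$. At a rest point, $I$ is the sum of the positive real parts of the eigenvalues of the linearization.

Let $K_1,\dots,K_r$ be the attractors among the $K_i$. We use the following facts from \cite{BR}. The function $I$ is nonnegative and lower semicontinuous. It has a zero on $K_i$ exactly when $i\le r$. This zero $\nu_i$ is unique and ergodic; for type (b) it is the SRB measure.

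For an $r\times r$ Markov generator $G$, let $U^G(a)$ be the fundamental matrix of $v'=Gv-\diag(\mu(a,\nu_i))v$. The principal eigenvalue $\la^*(G)$ of the corresponding patch model is the unique $\la$ for which
\[
A_\la=\int_0^{a_c}e^{-\la a}\diag(\be(a,\nu_i))\,U^G(a)\,da
\]
has spectral radius one. In particular $\la^*(0)=\max_i\al_{\nu_i}$.

Let $X$ be the diffusion generated by $L$ with normal reflection. Fix $x_i\in\operatorname{supp}\nu_i$, let $B_i=\{x\in\Om:|x-x_i|\le\ep^2\}$, and let $\tau_i$ be the hitting time of $\bigcup_{j\ne i}B_j$. Let $G_{d,\La}$ be the generator with jump rates
\[
g_{ij}=\frac{\PP_{x_i}(X_{\tau_i}\in B_j)}{\E_{x_i}\tau_i},\qquad j\ne i,
\]
with $G_{d,\La}=0$ if $r=1$. These rates do not involve $\be$ or $\mu$.

\begin{theorem}[Large advection]\label{T1}
Let Assumption \ref{H} hold, and let $\La\to\infty$ and $\La/d\to\infty$. Then
\[
\la_0(d,\La)-\la^*(G_{d,\La})\to0.
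\]
If moreover $r=1$ or $(d/\La)\log\La\to0$, for instance if $d$ stays bounded, then $\la_0\to\max_{i\le r}\al_{\nu_i}$.
\end{theorem}

For a measurable path $y=(y_t)_{t\ge0}$ of probability measures, put
\[
k_y(s,t)=\be(t-s,y_s)\exp\Big(-\int_s^t\mu(t-s',y_{s'})\,ds'\Big).
\]
For $T\ge1$, let $Z_T(y)=\int_0^1z_T(s)\,ds$, where $z_T$ solves the renewal equation
\begin{equation}\label{renewal}
z_T(s)=\int_s^{s+a_c}k_y(s,t)z_T(t)\,dt\quad(0\le s\le T),\qquad z_T=1\ \text{ on }(T,\infty).
\end{equation}
We identify points with Dirac masses. Given $\La_*>0$, write $y^x_t=\vp_{\La_*t}x$. The growth rate of a population that is transported without diffusion is
\[
\gamma(\nu)=\lim_{T\to\infty}\frac1T\int\log Z_T(y^x)\,d\nu(x),\qquad\nu\in\mathcal I.
\]
At a rest point, $\gamma(\de_x)=\al(x)$.

\begin{theorem}[Small diffusion with advection]\label{T2}
Let Assumption \ref{H} hold, and let $d\to0$ and $\La\to\La_*\in(0,\infty)$. Then
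\[
\la_0(d,\La)\to\max_{\nu\in\mathcal I}\{\gamma(\nu)-\La_*I(\nu)\}.
\]
\end{theorem}

\begin{theorem}[Small diffusion with weak advection]\label{T3}
Let $d\to0$ and $\La\to0$.
\begin{itemize}
\item[\rm(i)] If $\La/\sqrt d\to\omega\in[0,\infty)$, then for every continuous $q$,
\[
\la_0\to H(\omega):=\lim_{S\to\infty}\frac1S\sup_\xi\int_0^S\Big[\al(\xi)-\frac14|\dot\xi-\omega\hat q(\xi)|^2\Big]dt,
\]
where $\xi$ ranges over the absolutely continuous paths in $\Om$.
\item[\rm(ii)] If $\La/\sqrt d\to\infty$, then for every Lipschitz $q$, $\la_0\to\max_{\nu\in\mathcal I}\int\al\,d\nu$.
\end{itemize}
\end{theorem}

\begin{theorem}[Large diffusion]\label{T4}
Let $d\to\infty$ and $\La/d\to\kappa\in[0,\infty)$. Then for every continuous $q$, $\la_0\to\al_{\rho_\kappa}$, where $\rho_\kappa$ is the probability density solving $\operatorname{div}(\nabla\rho-\kappa q\rho)=0$ with no flux on $\partial\Omega$.
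\end{theorem}

Every sequence that leaves the compact subsets of $(0,\infty)\times[0,\infty)$ has a subsequence in one of these five regimes. The description is therefore complete under Assumption \ref{H}.

\subsection{Results for gradient and one-dimensional flows}
For gradient fields and small diffusion, the age structure reduces to the potential $\al$ with no nondegeneracy condition.

\begin{theorem}[Gradient fields]\label{T5}
Let $q=\nabla m$ with $m\in C^1(\Om)$. Then $\la_0(d,\La)-\sigma(\al)\to0$ as $d\to0$, uniformly in $\La$ and $m$. Moreover,
\[
H(\omega)=\max_{x\in\Om}\Big\{\al(x)-\frac{\omega^2}4|\hat q(x)|^2\Big\}.
\]
\end{theorem}

\begin{theorem}[Degenerate advection]\label{T6}
Let $\Omega=(0,1)$, and let $q=m'$ be continuous and not identically zero on any subinterval. Let $\mathcal S$ be the closure of the set of local maximum points of $m$ on $[0,1]$. Then for fixed $d$, $\la_0\to\max_{\mathcal S}\al$ as $\La\to\infty$.
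\end{theorem}

The next statement contains \cite[Theorems 2.1--2.4]{KPZ} and answers the question raised after them.

\begin{corollary}\label{Cor}
Let $\Omega=(0,1)$, and let $q=m'$ be continuous and positive on $[0,1]$. Then
\[
\la_0\to\begin{cases}
\al(1)&\text{if }\La/d\to\infty,\ \La^2/d\to\infty,\\
\max\big\{\al(1),\ \max_{[0,1]}(\al-\omega^2q^2/4)\big\}&\text{if }d\to0,\ \La^2/d\to\omega^2<\infty,\\
\al_{\rho_\kappa},\quad\rho_\kappa=e^{\kappa m}/\int_0^1e^{\kappa m}&\text{if }d\to\infty,\ \La/d\to\kappa<\infty.
\end{cases}
\]
\end{corollary}

\begin{remark}
In the nonlinear river model of \cite{KPZ} one has $q\equiv1$, and the population persists exactly when $\la_0>0$ for the linearized birth rate \cite[Theorem 2.5]{KPZ}. Suppose that $\al(1)<0<\max\al$. Corollary \ref{Cor} shows that, as $d\to0$, the transition from persistence to extinction occurs at $\La=(2+o(1))\sqrt{d\max\al}$.
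\end{remark}

\begin{remark}\label{scope}
(i) If $\be=\be(a)$ and $\mu=\mu(x)$, then $\la_0-\sigma(-\mu)$ is constant. So Theorem \ref{T1} includes an elliptic result in any dimension. Also, the example of Bai, Xu, Zhang and Zhou \cite{BXZZ} gives a continuous $q$, vanishing on an interval, for which $\la_0$ has no limit as $\La\to\infty$. Hence the hypotheses on $q$ in Theorems \ref{T1} and \ref{T6} cannot simply be dropped.

(ii) The patch model is needed. For a symmetric double well, Theorem \ref{T4} and a diagonal argument give a sequence with $\La/d\to\infty$ along which $\la_0\to\al_{(\nu_1+\nu_2)/2}$.

(iii) Theorems \ref{T1} and \ref{T2} do not cover flat intervals or continuous families of closed orbits. For elliptic operators, such cases are studied in \cite{BHN,PZ,LLZ}.
\end{remark}

\section{Preliminaries}\label{Pre}
Throughout, $c$ and $C$ are positive constants that may change from line to line. Let $P_t$ be the semigroup of $X$ and $\rho$ its invariant probability measure. The Feynman--Kac formula for the positive eigenfunction gives, for all $T>0$,
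\begin{equation}\label{sandwich}
\min_x\E_xe^{\int_0^TV(X_t)dt}\le e^{T\sigma(V)}\le\max_x\E_xe^{\int_0^TV(X_t)dt}.
\end{equation}
It also shows that both sides have exponential growth rate $\sigma(V)$.

\subsection{A path representation of the principal eigenvalue}
Let $U(a)$ be the solution operator of $u_a=Lu-\mu u$ with the Neumann condition, and put
\[
\cM_\la\phi(x)=\int_0^{a_c}\be(a,x)e^{-\la a}(U(a)\phi)(x)\,da.
\]
This operator is compact and strongly positive on $C(\Om)$. As in \cite{GC} and \cite[Lemma 3.1]{KPZ}, its spectral radius $\spr\cM_\la$ is continuous and strictly decreasing in $\la$, and $\la_0$ is the root of $\spr\cM_\la=1$.

Let $\mathcal Y$ be the space of measurable paths of probability measures on $\Om$, modulo null sets of times. It is compact and metrizable for the topology generated by the maps $y\mapsto\int g(t)y_t(f)\,dt$, with $g\in L^1$ and $f\in C(\Om)$. A functional on $\mathcal Y$ is \emph{local} if it depends only on a bounded time interval. For continuous local $F$, put
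\[
\Pi(F)=\limsup_{T\to\infty}\frac1T\log\E_\rho\exp\int_0^TF(X_{t+\cdot})\,dt .
\]
Then $\Pi$ is monotone, convex and $1$-Lipschitz in the supremum norm, and $\Pi(0)=0$. It is unchanged when $F$ is shifted or averaged in time. Moreover $\Pi\big(\int_0^1y_t(V)dt\big)=\sigma(V)$.

\begin{lemma}\label{L1}
For $S\ge1$, the functional $F_S=S^{-1}\log Z_S$ is continuous and local. With $C$ depending only on $\be$ and $\mu$,
\begin{equation}\label{additive}
\Big|\log Z_T(y)-\int_0^TF_S(y_{t+\cdot})\,dt\Big|\le C\Big(\frac TS+S\Big).
\end{equation}
Moreover $|\la_0-\Pi(F_S)|\le C/S$, and $|F_S(\nu)-\al_\nu|\le C/S$ for every constant path $\nu$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Put $\ell=a_c+1$. We claim that $z_T(s_1)\le Cz_T(s)$ whenever $|s_1-s|\le\ell$. Note that $c\underline\be(t-s)\le k_y(s,t)\le C$. Gronwall's lemma gives
\[
z_T(s_1)\le Ce^{C(s'-s_1)}\int_{s'}^{s'+a_c}z_T\qquad(s_1\le s'\le T).
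\]
The function $\underline\be*\underline\be$ is continuous and nonzero. Hence some convolution power $\underline\be^{*j}$ has a positive lower bound on an interval $[R,R+3\ell]\subset[0,ja_c]$. Iterating \eqref{renewal} $j$ times, we get
\[
z_T(s)\ge c\int_{s+R}^{s+R+3\ell}z_T\qquad(s\le T-ja_c).
\]
For such $s$ the claim follows by taking $s'=s+R+\ell$. For the remaining $s$ it suffices to note that $c\le z_T\le C$ on $[T-ja_c-\ell,\infty)$. The upper bound is Gronwall's. The lower bound follows by iterating $z_T(s)\ge c\int_{a_0}^{a_c}\underline\be(a)z_T(s+a)\,da$, where $a_0>0$ is such that $\int_{a_0}^{a_c}\underline\be>0$.

\textbf{Step 2.} The functions $z_{T+S}$ and $z_T$ solve the same positive linear equation on $[0,T]$. By Step 1, $z_{T+S}$ is comparable to $Z_S(y_{T+\cdot})$ on $(T,T+a_c]$. Hence
\[
|\log Z_{T+S}(y)-\log Z_T(y)-\log Z_S(y_{T+\cdot})|\le C,\qquad|\log Z_T|\le CT.
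\]
Cutting $[0,T]$ at the points $t+jS$ and averaging over $t\in[1,1+S]$ gives \eqref{additive}. For the constant path $\nu$, compare $z_S$ with the solution $e^{\al_\nu(S-s)}$ of the renewal equation. This gives the last assertion.

\textbf{Step 3.} Iteration of \eqref{renewal} yields
\begin{equation}\label{series}
z_T(t_0)=\sum_{j\ge1}\int_{t_0<\dots<t_{j-1}\le T<t_j}\ \prod_{i=1}^jk_y(t_{i-1},t_i)\,dt_1\cdots dt_j,
\end{equation}
where $k_y(s,t)=0$ for $t>s+a_c$. The $j$th term is at most $C^jT^{j-1}/(j-1)!$.

Let $y^k\to y$. The exponential factors in \eqref{series} converge boundedly and pointwise. The products $\prod_i\be(t_i-t_{i-1},y^k_{t_{i-1}})$ converge weakly$^*$ in $L^\infty(dt_0\cdots dt_j)$. Both facts follow by approximating $\mu$ and $\be$ uniformly by finite sums of products $c(a)f(x)$, and by testing against products of functions of one time variable. Hence $Z_T$ is continuous.

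Finally, let $\phi=\cM_{\la_0}\phi>0$. The Feynman--Kac formula reads
\[
\phi(x)=\E_x\int_0^{a_c}k_X(0,t)e^{-\la_0t}\phi(X_t)\,dt.
\]
Iterate it using the Markov property. We find that $e^{-\la_0t_0}\E_x\phi(X_{t_0})$ is the expectation of the series \eqref{series} with the extra factor $e^{-\la_0t_j}\phi(X_{t_j})$. Since $T<t_j\le T+a_c$, it follows that $T^{-1}\log\E_\rho Z_T(X)\to\la_0$. Now \eqref{additive} gives $|\la_0-\Pi(F_S)|\le C/S$.
\end{proof}

\subsection{Negligible functionals}
Fix a sequence of data $(d,\La,q)$; limits below are taken along it. Call a continuous local functional $D\ge0$ \emph{negligible} if $\Pi(RD)\to0$ for every $R>0$. By convexity, sums of negligible functionals are negligible. Let $\cZ\subset\mathcal Y$ be the common zero set of all of them.

Suppose that $F$ depends only on $[0,S]$, and put $\mathcal T_Fg(x)=\E_x[e^{SF(X)}g(X_S)]$. Write
\[
\int_0^{kS}F(X_{t+\cdot})\,dt=\frac1S\int_0^S\sum_{j<k}SF(X_{t+jS+\cdot})\,dt.
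\]
Jensen's inequality, stationarity and the Markov property give
\begin{equation}\label{block}
\Pi(F)\le S^{-1}\log\|\mathcal T_F\|,
\end{equation}
for the operator norm in either $L^\infty$ or $L^2(\rho)$.

\begin{lemma}\label{L2}
\begin{itemize}
\item[\rm(i)] If $F,F'$ are continuous and local and $F\le F'+\eta$ on $\cZ$, then $\limsup[\Pi(F)-\Pi(F')]\le\eta$.
\item[\rm(ii)] A continuous local $D\ge0$ with $\sup_x\E_xD(X)\to0$ is negligible. If $\mathcal C\subset\mathcal Y$ is closed and $\operatorname{dist}(X,\mathcal C)\to0$ in probability, uniformly in the starting point, then $\cZ\subset\mathcal C$.
\item[\rm(iii)] If $\cZ$ consists of constant paths $\nu$, and $V\in C(\Om)$ satisfies $\nu(V)=\al_\nu$ for all of them, then $\la_0-\sigma(V)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\eta'>\eta$. The compact set $\{F\ge F'+\eta'\}$ misses $\cZ$, so $F\le F'+\eta'+D$ for some negligible $D$. For $0<\de<1$, convexity gives
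\[
\Pi(F)\le\eta'+(1-\de)\Pi\Big(\frac{F'}{1-\de}\Big)+\de\,\Pi\Big(\frac D\de\Big)\le\eta'+\Pi(F')+2\de\|F'\|_\infty+o(1).
\]

(ii) The first claim follows from \eqref{block} in $L^\infty$. Continuous local functionals are dense in $C(\mathcal Y)$. So for $y\notin\mathcal C$ there is such a $D\ge0$ that vanishes on $\mathcal C$ but not at $y$. This gives the second claim.

(iii) Apply (i) in both directions to $F_S$ and $\int_0^1y_t(V)dt$, use Lemma \ref{L1}, and let $S\to\infty$.
\end{proof}

\subsection{Small random perturbations of the flow}
Let $q$ be Lipschitz. The process $Y_t=X_{t/\La}$ solves the Skorokhod equation
\begin{equation}\label{Sk}
Y_t=x+w_t+\int_0^tq(Y_s)\,ds-\int_0^tn(Y_s)\,d\ell_s,\qquad w=\sqrt{2\ep}\,W,
\end{equation}
where $W$ is a Brownian motion and $\ell$ increases only on $\partial\Omega$. The solution depends continuously on $x$, on $w$ and on a constant factor in front of $q$, in the uniform norm on bounded time intervals \cite{LS,Sa}. For $w=0$ it is $\vp_tx$. Hence, for all $S,\eta>0$ and small $\ep$,
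\begin{equation}\label{close}
\sup_x\PP_x\Big(\sup_{t\le S}|Y_t-\vp_tx|>\eta\Big)\le e^{-c/\ep}.
\end{equation}

Now let Assumption \ref{H} hold, and apply \eqref{close} on consecutive intervals. The attractors then have small open neighborhoods $U_i\subset U_i'$, with the $\overline{U_i'}$ disjoint, such that for some $S_0,c_1>0$ and all $x\in U_i$, $T>0$,
\begin{equation}\label{trap}
\PP_x\big(Y_t\in U_i'\text{ on }[0,T],\ Y_t\in U_i\text{ on }[S_0,T]\big)\ge1-(1+T)e^{-c_1/\ep}.
\end{equation}
Let $\sigma_\ep(V)$ be the principal Neumann eigenvalue of $\ep\Delta+q\cdot\nabla+V$, so that $\sigma(V)=\La\sigma_\ep(V/\La)$.

\begin{proposition}\label{Kifer}
Let Assumption \ref{H} hold and $V\in C(\Om)$. As $\ep\to0$,
\[
\sigma_\ep(V)\to\cP(V):=\max_{\nu\in\mathcal I}\{\nu(V)-I(\nu)\}.
\]
Moreover, given $\eta>0$, for small $\ep$ and all $T\ge1/\ep$ we have $\sup_x\E_xe^{\int_0^TV(Y_t)dt}\le e^{T(\cP(V)+\eta)}$.
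\end{proposition}

For closed manifolds and Dirichlet conditions, this limit is due to Kifer \cite{Ki}. The proposition is proved in the appendix. Taking $V=0$ shows that $r\ge1$. Since $I$ is lower semicontinuous,
\begin{equation}\label{slope}
\cP(\theta V)/\theta\to\max_{i\le r}\nu_i(V)\qquad\text{as }\theta\downarrow0.
\end{equation}

\section{Limiting behaviors of the principal eigenvalue}\label{EA}
\subsection{Limiting behavior for large advection}
\begin{proof}[Proof of Theorem \ref{T1}]
\textbf{Step 1.} By convexity, $\sigma(V)\le\theta^{-1}\sigma_\ep(\theta V)$ once $1/\La\le\theta$. Proposition \ref{Kifer} and \eqref{slope} give
\begin{equation}\label{upper}
\limsup\sigma(V)\le\max_i\nu_i(V).
\end{equation}
Let $f\in C(\Om)$ satisfy $\nu_i(f)\le0$ for all $i$. Fix $t_1<t_2$, and put
\[
D(y)=\Big(\int_{t_1}^{t_2}y_t(f)\,dt\Big)^+,\qquad f_S=\frac1S\int_0^Sf\circ\vp_t\,dt.
\]
By \eqref{close}, $f_S(X_t)$ differs from the mean of $f(X)$ over $[t,t+S/\La]$ by a term that tends to zero in $L^1$, uniformly in $t$ and in the starting point. Hence $|\int_{t_1}^{t_2}y_t(f-f_S)dt|$ is negligible by Lemma \ref{L2}(ii). So $D\le\int_{t_1}^{t_2}y_t(f_S^+)dt$ on $\cZ$. Lemma \ref{L2}(i) and \eqref{upper} yield
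\[
\limsup\Pi(RD)\le R(t_2-t_1)\max_i\nu_i(f_S^+).
\]
The right side tends to zero as $S\to\infty$, by the ergodic theorem. Thus $D$ is negligible. Using a countable dense family of such $f$, we conclude that every $y\in\cZ$ has the form $y_t=\sum_ip_i(t)\nu_i$. If $r=1$, Lemma \ref{L2}(iii) with a constant $V$ finishes the proof.

\textbf{Step 2.} Suppose that $\ep\log\La\to0$. Take continuous $\chi_i,\chi_i':\Om\to[0,1]$ as follows. The function $\chi_i$ is supported in $U_i$ and equals $1$ on $K_i$. The function $\chi_i'$ vanishes on $U_i'$ and equals $1$ on the other attractors. By \eqref{trap} and Lemma \ref{L2}(ii),
\[
\iint_{0<s<t<T}y_s(\chi_i)\,y_t(\chi_i')\,ds\,dt
\]
is negligible for every $T$. So on $\cZ$ we have $p_i(s)(1-p_i(t))=0$ for almost all $s<t$. It follows that $\cZ$ consists of constant paths $\nu_i$.

Choose $V\in C(\Om)$ equal to $\al_{\nu_i}$ on each $U_i'$. Then $\la_0-\sigma(V)\to0$ by Lemma \ref{L2}(iii). Iterating \eqref{trap} with $T=\La$ gives $\sigma(V)\ge\al_{\nu_i}-o(1)$. With \eqref{upper}, we obtain $\la_0\to\max_i\al_{\nu_i}$. Also $\E_{x_i}\tau_i\to\infty$ by \eqref{trap}, so $G_{d,\La}\to0$ and $\la^*(G_{d,\La})$ has the same limit.

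By passing to subsequences, it remains to treat the case $r\ge2$ and $\ep\log\La\ge c_0>0$. Write $G=G_{d,\La}$. Fix $0<c_2<\min\{c_0,c_1\}$, and put $T_1=e^{c_2/\ep}$, so that $T_1/\La\to0$.

\textbf{Step 3.} Fix $\eta>0$ and a metric for weak convergence. Call the path $Y|_{[0,T_1]}$ \emph{good of index $j$} if it meets $B_j$ and no other ball, and its occupation measure is within $\eta$ of $\nu_j$. We claim that the path is good with probability tending to one, uniformly in the starting point.

Divide $[0,T_1]$ into intervals of length about $\ep^{-2}$. Let $\max_i\nu_i(f)\le0$ and $\eta'>0$. Apply Proposition \ref{Kifer} to $\theta f$ with $\theta$ small, and use \eqref{slope} and Chebyshev's inequality. The mean of $f(Y)$ over a given interval then exceeds $\eta'$ with probability at most $e^{-c/\ep^2}$. Finitely many such $f$ suffice to confine a measure to a prescribed neighborhood of the convex hull of the $\nu_i$. Hence, with probability tending to one, the occupation measures of all the intervals lie in that neighborhood.

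In particular, $Y$ enters some $U_j$ during the first interval, and by \eqref{trap} it then stays in $U_j'$. So the later occupation measures are close to $\nu_j$. For any fixed $\de>0$, $Y$ therefore visits $B(x_j,\de)$ in each later interval.

From a point of $B(x_j,\de)$, the process without drift lies in $B_j$ at time $\de$ with probability at least $e^{-C\de/\ep}$, for small $\ep$. This is the Gaussian lower bound for the Neumann heat kernel, and $C$ does not depend on $\de$. By Girsanov's formula and the Cauchy--Schwarz inequality, the same holds for $Y$ with a larger $C$. Choose $C\de<c_2$, and use one visit in every other interval. There are at least $\ep^2T_1/3$ such attempts, so the probability that all fail tends to zero. This proves the claim.

\textbf{Step 4.} Let $h_i(x)$ be the probability that $B_i$ is the first ball met from $x$. Then $\sum h_i=1$, and $h_i\to1$ uniformly on $U_i$ by Step 3 and \eqref{trap}. Call $f=\sum_jh_jf_j$ \emph{admissible} if the $f_j$ stay in a fixed compact subset of $C(\Om)$, and put $\hat f=(\nu_j(f_j))_j$. We claim that for fixed $\theta>0$ and admissible $f$, uniformly on $\Om$,
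\begin{equation}\label{res}
u:=(\theta-L)^{-1}f=\sum_ih_i\,[(\theta-G)^{-1}\hat f]_i+o(1).
\end{equation}

Rescale space by $\ep$ near $x_i$. The equations for $u$, $\PP_x(X_{\tau_i}\in B_j)$ and $\La\E_x\tau_i$ then have bounded coefficients and right sides $O(\ep)$, while $B_i$ has radius $\ep$. Also $\La\E_x\tau_i\gg T_1$ on $B_i$, by \eqref{trap}. Apply Harnack's inequality and gradient estimates, which hold up to the Neumann boundary. On $B_i$, $u$ varies by $O(\ep)$, and the other two functions vary by a factor $1+O(\ep)$. By Step 3, a ball is met within time $T_1/\La\to0$ with probability tending to one. Hence $u=\sum_ih_iu(x_i)+o(1)$.

Let $x\in B_i$, and cut time into blocks of length $T_1/\La$. Given the past, each block is good with probability $1-o(1)$. A good block that ends before $\tau_i$ has index $i$. On $U_i$ we have $\theta u-f=\theta u(x_i)-f_i+o(1)$. Finally, the block containing $\tau_i$ has length $o(\E_x\tau_i)$. Letting $\eta\to0$ slowly, we deduce from Dynkin's formula that
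\[
\E_xu(X_{\tau_i})-u(x)=\E_x\int_0^{\tau_i}(\theta u-f)(X_t)\,dt=\big(\theta u(x_i)-\hat f_i+o(1)\big)\E_x\tau_i.
\]
Put $\bar u_i=\max_{B_i}u$, take for $x$ a maximum point, and divide by $\E_x\tau_i$. This gives $(\theta-G')\bar u\le\hat f+o(1)$ for a generator $G'$ with jump rates $(1+O(\ep))g_{ij}$.

By the matrix-forest theorem \cite{CA}, each entry of $(\theta-G)^{-1}$ is a ratio of two polynomials in $\theta$ and the jump rates, with nonnegative coefficients and degree at most $r$. Hence $(\theta-G')^{-1}=(\theta-G)^{-1}+O(\ep)$, however large the rates are. So $\bar u\le(\theta-G)^{-1}\hat f+o(1)$. Minimum points give the reverse inequality, and \eqref{res} follows.

\textbf{Step 5.} For admissible $\phi$, and uniformly for $b$ in compact subsets of $L^1(0,a_c)$, we have
\[
\int_0^{a_c}b(a)U(a)\phi\,da=\sum_ih_i\int_0^{a_c}b(a)[U^G(a)\hat\phi]_i\,da+o(1).
\]
To see this, expand both sides in Dyson series in $\mu$. These converge uniformly because $P_t$ and $e^{tG}$ are contractions. Approximate $\mu$ by finite sums of products $c(a)f(x)$. Each term on the left becomes an integral of $P_{t_j}f_j\cdots P_{t_1}f_1P_{t_0}\phi$ against a kernel in $L^1(\R_+^{j+1})$. The kernels $\prod_ie^{-\theta_it_i}$ span a dense subspace, and for them the assertion is \eqref{res} applied $j+1$ times.

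Take $b=\be(\cdot,x)e^{-\la\cdot}$. Then
\begin{equation}\label{Mapprox}
\cM_\la\phi=\sum_ih_i\phi_i'+o(1),\qquad\phi_i'(x)=\int_0^{a_c}\be(a,x)e^{-\la a}[U^G(a)\hat\phi]_i\,da.
\end{equation}
The function $\sum h_i\phi_i'$ is admissible, and its associated vector is $A_\la\hat\phi$.

Pass to a subsequence along which $U^G\to U^*$ weakly$^*$ in $L^\infty$. Then $A_\la\to A_\la^*$ for all $\la$, where $A_\la^*$ is defined with $U^*$. The row sums of $U^*(a)$ lie in $[e^{-Ca},1]$. So $s(\la):=\spr A_\la^*$ decreases strictly and continuously from $\infty$ to $0$. Iterating \eqref{Mapprox} gives $\|\cM_\la^{k+1}1\|_\infty\le C\|(A_\la^*)^k\|+o(1)$ for each $k$. Hence $\limsup\spr\cM_\la\le s(\la)$.

Conversely, let $A_\la^*v=s(\la)v$ with $v\ge0$, $v\ne0$. With $\chi_i$ as in Step 2 and $\eta>0$ small, put
\[
\psi_i(x)=\int_0^{a_c}\be(a,x)e^{-\la a}[U^*(a)v]_i\,da,\qquad\phi=\sum_i\chi_i(\psi_i-\eta)^+.
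\]
Then $\hat\phi_i\ge(s(\la)v_i-\eta)^+\ge(s(\la)-C\eta)v_i$. By \eqref{Mapprox}, $\cM_\la\phi\ge(s(\la)-C\eta)\psi_i-o(1)$ on $U_i$. Since $\cM_\la\phi\ge0$, we eventually have $\cM_\la\phi\ge(s(\la)-C\eta)\phi$ on $\Om$.

Therefore $\spr\cM_\la\to s(\la)$ for every $\la$. Both $\la_0$ and $\la^*(G)$ thus converge to the root of $s(\la)=1$, which completes the proof.
\end{proof}

\subsection{Limiting behavior for small diffusion with advection}
\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{close} and Lemma \ref{L2}(ii), $\cZ\subset\{y^x:x\in\Om\}$. The function $V_S(x)=F_S(y^x)$ is continuous, and on $\cZ$ we have $\int_0^1F_S(y_{t+\cdot})dt=\int_0^1y_t(V_S)dt$. Lemmas \ref{L1} and \ref{L2}(i) give $\limsup|\la_0-\sigma(V_S)|\le C/S$. By Proposition \ref{Kifer},
\[
\sigma(V_S)\to\La_*\cP(V_S/\La_*)=\max_{\nu\in\mathcal I}\{\nu(V_S)-\La_*I(\nu)\}.
\]
Integrating \eqref{additive} against $\nu$ shows that $\gamma(\nu)$ exists and that $|\gamma(\nu)-\nu(V_S)|\le C/S$. Let $S\to\infty$.
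\end{proof}

\subsection{Limiting behavior for small diffusion with weak advection}
\begin{proof}[Proof of Theorem \ref{T3}]
Let $f\in C^2(\Om)$ with $\partial_nf=0$. By It\^o's formula, $f(X_t)-f(X_0)\to0$ in probability, uniformly in the starting point and for bounded $t$. Such $f$ are dense in $C(\Om)$. So $\cZ$ consists of constant Dirac paths, and $\la_0-\sigma(\al)\to0$ by Lemma \ref{L2}. It remains to find the limit of $\sigma(\al)$.

\textbf{Step 1.} We prove (i), first for Lipschitz $q$. Put $h=\sqrt d$. The process $X_{t/h}$ solves \eqref{Sk} with drift $(\La/h)q$ and $w=\sqrt{2h}\,W$. By Schilder's theorem and the contraction principle \cite{DZ}, it obeys a large deviation principle with speed $1/h$, along any convergent sequence of starting points. The rate of $\xi$ is the minimum of $\frac14\int|\dot\xi-\omega q+\dot\ell n|^2$ over $\dot\ell\ge0$ supported on $\{\xi\in\partial\Omega\}$. Since $\dot\xi$ is tangent to $\partial\Omega$ almost everywhere on this set, the minimum is $\frac14\int|\dot\xi-\omega\hat q|^2$.

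Let $H_S(x)$ be the supremum in the definition of $H$, restricted to paths with $\xi_0=x$. Varadhan's lemma and \eqref{sandwich} with $T=S/h$ give
\[
\inf H_S/S\le\liminf\sigma(\al)\le\limsup\sigma(\al)\le\sup H_S/S.
\]
Any two points are joined in unit time at bounded cost, so $\sup H_S-\inf H_S\le C$. Also $\sup H_S$ is subadditive in $S$. This proves (i) for Lipschitz fields.

Now let $\|q-q'\|_\infty\le\de<1/2$, and let $\phi$ be the eigenfunction for $q'$, with eigenvalue $\sigma'(\al)$. Young's inequality gives
\[
(L+\al)\phi^{1-\de}\le\Big[(1-\de)\sigma'(\al)+\de\al+\frac{\La^2\de}{4d}\Big]\phi^{1-\de}.
\]
By symmetry, $|\sigma(\al)-\sigma'(\al)|\le C\de$. The inequality $|v+v'|^2\ge(1-\de)|v|^2-|v'|^2/\de$ shows in the same way that $H_S/S$ changes by at most $C\de$. So (i) extends to continuous $q$.

\textbf{Step 2.} We prove (ii). Put $M_S=\max_x\int_0^S\al(\vp_tx)dt$. Then $M_S/S\to\max_{\mathcal I}\nu(\al)$. By \eqref{sandwich} and \eqref{close}, for fixed $S$ and $\eta$,
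\[
\sigma(\al)\le\frac\La S\log\big(e^{(M_S+\eta S)/\La}+e^{CS/\La-c/\ep}\big).
\]
Since $\La/\ep=\La^2/d\to\infty$, the upper bound follows.

For the lower bound, take a generic point $z$ of an ergodic maximizing measure $\nu$, and put $z_t=\vp_tz$. Choose $A$ with $2(x'-x)\cdot n(x)\le A|x'-x|^2$ for $x\in\partial\Omega$ and $x'\in\Om$. Choose $g\in C^2(\Om)$ with $\partial_ng=A$. As in \cite{LS}, let
\[
\Theta(t,x)=e^{g(x)+g(z_t)}|x-z_t|^2.
\]
Then $\partial_n\Theta\ge0$. By the same inequality in the other variable, the reflection of $z_t$ does not increase $\Theta$. Hence $\Theta_t+q\cdot\nabla\Theta\le C\Theta$. Moreover $\Delta\Theta\le C$, and $|\nabla\Theta|^2\ge c\Theta$ where $\Theta$ is small.

Put $s=\Theta/\ep$ and $\psi=(1-s)^2$. On $\{s<1\}$ we have $\partial_n\psi\le0$ and
\[
(\partial_t+\ep\Delta+q\cdot\nabla)\psi\ge-2C(1-s)+2cs\ge-C'\psi,
\]
with $C'$ independent of $\ep$. So $e^{C't}\psi(t,Y_t)$ is a submartingale until $s$ reaches $1$. Therefore $\PP_z(\Theta(t,Y_t)<\ep\text{ for }t\le T)\ge e^{-C'T}$. Letting $T\to\infty$, we get $\sigma(\al)\ge\nu(\al)-C'\La-o(1)$.
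\end{proof}

\subsection{Limiting behavior for large diffusion}
\begin{proof}[Proof of Theorem \ref{T4}]
For $f\in C(\Om)$, the Neumann problem $\Delta\chi+\kappa q\cdot\nabla\chi=f-\rho_\kappa(f)$ has a solution $\chi\in W^{2,p}\subset C^1(\Om)$, with $p>N$. It\^o's formula gives
\[
\int_0^t\big(f(X_s)-\rho_\kappa(f)\big)ds=\frac{\chi(X_t)-\chi(X_0)}d-\sqrt{\frac2d}\int_0^t\nabla\chi\cdot dW+O\Big(\Big|\frac\La d-\kappa\Big|t\Big).
\]
The right side tends to zero in $L^2$, uniformly in the starting point. So $\cZ\subset\{\rho_\kappa\}$, and Lemma \ref{L2}(iii) applies with a constant $V$.
\end{proof}

\subsection{Limiting behavior for gradient and one-dimensional flows}
\begin{proof}[Proof of Theorem \ref{T5}]
Take any sequence of data with $d\to0$. Here $\rho$ is proportional to $e^{\La m/d}$, and $L$ is symmetric in $L^2(\rho)$. We use Davies' exponential weights \cite{Da}. Let $\psi$ be a coordinate function and $u=P_tg$. Then
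\[
\frac{\partial}{\partial t}\int e^{-2\theta\psi}u^2\rho=-2d\int\nabla u\cdot\nabla(e^{-2\theta\psi}u)\,\rho\le2d\theta^2\int e^{-2\theta\psi}u^2\rho.
\]
So $e^{-\theta\psi}P_te^{\theta\psi}$ has norm at most $e^{dt\theta^2}$ in $L^2(\rho)$, for every real $\theta$. Put
\[
D(y)=\frac1{S^2}\int_0^S\!\!\int_0^S\!\!\iint|\psi(x)-\psi(x')|\,y_s(dx)\,y_t(dx')\,ds\,dt.
\]
For $|v|\le\operatorname{diam}\Omega$ and $\theta,\eta>0$, we have $e^{RS|v|}\le e^{RS\eta}+Ce^{-\theta\eta}(e^{\theta v}+e^{-\theta v})$, where $C$ depends on $RS$. With Jensen's inequality in $(s,t)$, this yields
\[
\|\mathcal T_{RD}\|_{L^2(\rho)}\le e^{RS\eta}+2Ce^{-\theta\eta+dS\theta^2}.
\]
Let $d\to0$, then $\theta\to\infty$, then $\eta\to0$. By \eqref{block}, $D$ is negligible. So $\cZ$ consists of constant Dirac paths, and Lemma \ref{L2}(iii) gives the first assertion.

Along any path, $\dot\xi\cdot\hat q(\xi)=\frac{d}{dt}m(\xi)$ almost everywhere. Hence $|\dot\xi-\omega\hat q|^2\ge\omega^2|\hat q|^2-2\omega\frac d{dt}m(\xi)$, with equality for constant paths. This gives the formula for $H$.
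\end{proof}

\begin{proof}[Proof of Theorem \ref{T6}]
\textbf{Step 1.} Let $\psi\in C^2[0,1]$ be such that $q\psi'\ge0$ and $\psi'$ is supported in an open subinterval of $(0,1)$ on which $q\ne0$. Such functions separate points. We have
\[
e^{R\psi}Le^{-R\psi}=d(R^2\psi'^2-R\psi'')-\La Rq\psi'.
\]
Since $\psi''=0$ wherever $\psi'=0$, Dini's theorem shows that the positive part tends to zero uniformly. So $\E_xe^{-R(\psi(X_t)-\psi(x))}\le e^{o(1)t}$ for every $R>0$. Therefore $(\psi(X_t)-\psi(X_s))^-\to0$ in probability for $s<t$, uniformly in $x$. Put
\[
D^\pm(y)=\iint_{0<s<t<T}\iint(\psi(x')-\psi(x))^\pm\,y_s(dx)\,y_t(dx')\,ds\,dt.
\]
Then $D^-$ is negligible by Lemma \ref{L2}(ii). The difference $D^+-D^-=\int_0^T(2t-T)y_t(\psi)dt$ has bounded integrals along time shifts, because $\int_0^T(2t-T)dt=0$. So $\Pi(RD^+)=\Pi(RD^-)$, and $D^+$ is negligible too. Hence $\cZ$ consists of constant Dirac paths, and $\la_0-\sigma(\al)\to0$.

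\textbf{Step 2.} Let $J$ be a relatively open interval in $[0,1]$ whose closure misses $\mathcal S$. Let $x_0$ minimize $m$ on $\overline J$. Then $m$ decreases strictly to the left of $x_0$ and increases strictly to its right. If $J$ contains $0$ or $1$, then $x_0$ is that endpoint. The function
\[
w(x)=\frac1d\int_{x_0}^xe^{(m(x')-m(x))/\ep}\,dx'
\]
solves $d\,w'+\La qw=1$. It tends to zero uniformly on $\overline J$, by Dini's theorem.

Let $\zeta\ge0$ be $C^1$ and supported in $J$, and put $\psi=\int_0^x\zeta w$. Then $\psi$ satisfies the Neumann condition, $\psi\to0$, and $L\psi=\zeta+o(1)$ uniformly. So $\sup_x\E_x\int_0^1\zeta(X_t)dt\to0$, and $\cZ\subset\{\de_x:x\in\mathcal S\}$. Lemma \ref{L2}(iii) with $V=\min\{\al,\max_{\mathcal S}\al\}$ gives $\limsup\la_0\le\max_{\mathcal S}\al$.

Finally, let $z$ be a local maximum point. On each side of $z$ within $[0,1]$ there are points arbitrarily near $z$ where $m<m(z)$. So there are cutoffs $\phi$ of arbitrarily small support, equal to $1$ near $z$, with $m<m(z)$ on the support of $\phi'$. The Rayleigh inequality
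\[
\sigma(\al)\ge\frac{\int(\al\phi^2-d\,\phi'^2)e^{m/\ep}}{\int\phi^2e^{m/\ep}}
\]
then gives $\liminf\sigma(\al)\ge\al(z)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
The last two cases follow from Theorems \ref{T3}(i), \ref{T5} and \ref{T4}. In the first case, fix $R>0$, and put $R'=2R/\min q$ and $\phi=\exp(R'(1-x)^2/(2\La))$. Then $\partial_n\phi\ge0$, and for small $d/\La^2$,
\[
\frac{L\phi}\phi=R'\ep+\frac d{\La^2}R'^2(1-x)^2-R'q(1-x)\le R'\ep-R(1-x).
\]
So $0\le\sigma(R(1-x))\le R'\ep\to0$. Hence $\cZ\subset\{\de_1\}$, and Lemma \ref{L2}(iii) applies.
\end{proof}

\section{Appendix: proof of Proposition \ref{Kifer}}
Let $\cP_i$ be the maximum of $\nu(V)-I(\nu)$ over the invariant measures on $K_i$, so that $\cP(V)=\max_i\cP_i$. For type (b), the variational principle \cite{BR,Wa} identifies $\cP_i$ with the topological pressure. Thus $\cP_i$ is the supremum over $\de>0$ of the growth rates, as $T\to\infty$, of the sums
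\[
\Sigma_T(E)=\sum_{z\in E}\frac{\exp\int_0^TV(\vp_tz)\,dt}{J_T(z)},
\]
maximized over $(T,\de)$-separated sets $E\subset K_i$, or minimized over $(T,\de)$-spanning sets. The same holds with separation or spanning defined by a time-$S$ map.

For type (a), unique ergodicity and attraction give
\begin{equation}\label{ue}
\frac1S\int_0^SV(\vp_tx)\,dt\to\cP_i\quad\text{as }S\to\infty,\text{ uniformly for $x$ near $K_i$}.
\end{equation}
A set of type (b) or (c) with trivial unstable space is of type (a), and we treat it as such. Fix a small $\eta>0$, and put $T_\ep=\lceil\log^2\ep\rceil$.

\medskip\noindent\textbf{Step 1.} We claim that each $K_i$ has a neighborhood $O_i$ such that, for small $\ep$,
\begin{equation}\label{local}
\sup_x\E_x\big[e^{\int_0^tV(Y_s)ds};\ Y([0,t])\subset O_i\big]\le\ep^{-C}e^{t(\cP_i+4\eta)},\qquad0\le t\le T_\ep.
\end{equation}
Events of probability $O(T_\ep e^{-c/\ep})$ may be discarded, since $e^{CT_\ep}$ is much smaller than $e^{c/\ep}$. For type (a), the claim follows from \eqref{ue} and \eqref{close}.

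\smallskip\noindent\textbf{Case 1.1: type (b).} Over $K_i$ we have a continuous invariant splitting $\R^N=E^u\oplus E^{cs}$, and $D\vp_t$ is bounded on $E^{cs}$ for $t\ge0$. Consider the cones $\mathcal C(z)=\{|v^{cs}|\le|v^u|\}$. For large $S$, the derivative of $f=\vp_S$ maps $\mathcal C(z)$ strictly into $\mathcal C(fz)$. On planes of dimension $\dim E^u$ in the cone, it multiplies volume by at least $2J_S(z)/C_0$, where $C_0$ does not depend on $S$. Fix such an $S$ with $\log C_0\le\eta S$.

Next fix $\de$ small, depending on $S$. Then choose an integer $p$ and a $(p,\de)$-spanning set $E$ for $f|_{K_i}$ with $\Sigma_{pS}(E)\le e^{pS(\cP_i+\eta)}$. Finally, take $O_i\Subset\Omega$ so small that each $x\in O_i$ has some $z\in E$ with $|f^jx-f^jz|\le2\de$ for $j<p$.

Condition on the increments of the noise $w$ after time $1$. We may assume that they are uniformly small on each interval of length $S$ before time $t$. The noise is additive and there is no reflection near $K_i$. Hence $Y_{1+jS}=g_j\circ\dots\circ g_1(Y_1)$, where the $g_j$ are diffeomorphisms that are $C^1$-close to $f$ near $K_i$.

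A path that stays in $O_i$ up to time $1+kpS$ has an itinerary $(z_1,\dots,z_k)\in E^k$. This means that $|Y_{1+jS}-\zeta_j|\le3\de$ for $j<kp$, where $(\zeta_j)$ is the concatenation of the orbit segments $z_s,fz_s,\dots,f^{p-1}z_s$. Along such a path, $\int_1^{1+kpS}V(Y)$ exceeds $\sum_s\int_0^{pS}V(\vp_{t'}z_s)dt'$ by at most $\eta kpS$.

Let $A$ be the set of values of $Y_1$ that produce a given itinerary. If $A\ne\emptyset$, then $|f\zeta_{j-1}-\zeta_j|=O(\de)$. By the choice of $\de$, the derivatives of $g_j$ on $B(\zeta_{j-1},3\de)$, and their averages along segments, map $\mathcal C(\zeta_{j-1})$ into $\mathcal C(\zeta_j)$. The derivatives also multiply the volume of planes in the cone by at least $J_S(\zeta_{j-1})/C_0$.

Intersect $A$ with an affine plane parallel to $E^u(\zeta_0)$, and map it by $g_{kp-1}\circ\dots\circ g_1$. The image is bounded, and differences of its points lie in $\mathcal C(\zeta_{kp-1})$. It is therefore a Lipschitz graph over a bounded subset of $E^u$, and its volume is bounded. The area formula and Fubini's theorem give
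\[
|A|\le C\,C_0^{kp}\prod_{s=1}^kJ_{pS}(z_s)^{-1}.
\]
The variable $Y_1$ is independent of the later noise. Its density is at most $C\ep^{-N}$, as one sees by rescaling space and time by $\ep$. Summing over the itineraries gives the bound $C\ep^{-N}\big(C_0^pe^{\eta pS}\Sigma_{pS}(E)\big)^k$, which proves \eqref{local}.

\smallskip\noindent\textbf{Case 1.2: type (c).} Near $K_i=\{z\}$, let $\varrho$ be the distance to $\partial\Omega$. Let $y\in\R^{N-1}$ be normal coordinates, centered at $z$, of the nearest boundary point. Then $\partial_ny=0$ and
\[
q\cdot\nabla y=By+O(|y|^2+\varrho),\qquad q\cdot\nabla\varrho\le-c,
\]
where $B$ is hyperbolic. Write $\iota=I(\de_z)>0$.

Let $B_1$ be the compression of $B$ to the orthogonal complement of its stable space. It has the unstable eigenvalues of $B$. On this complement define
\[
Q_0=\Big(2\int_0^\infty e^{-tB_1}e^{-tB_1^T}dt\Big)^{-1},
\]
and extend $Q_0$ by zero. The Lyapunov equation $B_1Q_0^{-1}+Q_0^{-1}B_1^T=2\,\mathrm{Id}$ gives $By\cdot Q_0y=|Q_0y|^2$ and $\tr Q_0=\iota$. By hyperbolicity, there is a small symmetric $Q_1$ with $By\cdot Q_1y>|Q_1y|^2$ for $y\ne0$. A convex combination $Q$ of $Q_0$ and $Q_1$ then satisfies $By\cdot Qy\ge|Qy|^2+c|y|^2$ and $\tr Q\ge\iota-\eta$.

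Put $\Theta=\frac12(y\cdot Qy-\eta\varrho^2)$. Then $\partial_n\Theta=0$. In a small neighborhood $O_i$ we have
\[
\Delta\Theta\ge\iota':=\iota-3\eta>0,\qquad q\cdot\nabla\Theta-|\nabla\Theta|^2\ge c(|y|^2+\varrho)\ge c'\big(|\Theta|+|\nabla\Theta|^2\big).
\]
For a large constant $R$, let $s=\Theta/\ep$, $\phi=\exp(-R\operatorname{arsinh}(s/R))$ and $g(s)=(1+s^2/R^2)^{-1/2}$. Since $g\le1$, $|g'|\le g/R$ and $1/g\le1+|s|/R$, we find
\[
\frac{\ep\Delta\phi+q\cdot\nabla\phi}\phi=-g\Delta\Theta-\frac g\ep\,q\cdot\nabla\Theta+\frac{g^2-g'}\ep|\nabla\Theta|^2\le-g\,(\iota'+c'|s|)\le-\iota'.
\]
Also $\ep^C\le\phi\le\ep^{-C}$. So $Y$ stays in $O_i$ up to time $t$ with probability at most $\ep^{-2C}e^{-\iota't}$. Shrinking $O_i$ so that $V\le V(z)+\eta$ there, we obtain \eqref{local}.

\medskip\noindent\textbf{Step 2.} We prove the upper bound. Take the $O_i$ disjoint. Choose smaller open neighborhoods $O_i^0$ whose orbits up to time $1$ stay in a compact subset of $O_i$. Outside $\bigcup O_i^0$ we have $\Psi\circ\vp_1\le\Psi-3c$ for some $c>0$. Choose finitely many levels, none of them a value of $\Psi$ on $\bigcup K_i$, such that every interval of length $c$ in the range of $\Psi$ contains one.

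For each such level $e$, the map $\vp_1$ sends $\{\Psi\le e\}$ to a compact subset of $\{\Psi<e\}$. By \eqref{close}, we may assume that $Y$ is close to an orbit on each unit interval in $[0,T_\ep]$. Then $\Psi(Y_k)$ never crosses a level upward, and it crosses one downward whenever $Y_k\notin\bigcup O_i^0$. So, apart from at most $n_0$ unit intervals, $[0,T_\ep]$ consists of at most $n_0+1$ stretches, each spent in a single $O_i$. Here $n_0$ is the number of levels.

There are at most $(CT_\ep)^{n_0+1}$ such patterns. The Markov property and \eqref{local} give, for small $\ep$,
\[
\sup_x\E_xe^{\int_0^{T_\ep}V(Y_t)dt}\le(CT_\ep\ep^{-C})^{n_0+1}e^{T_\ep(\cP(V)+4\eta)}\le e^{T_\ep(\cP(V)+5\eta)}.
\]
Iteration gives the second assertion of the proposition, and hence $\limsup\sigma_\ep(V)\le\cP(V)$.

\medskip\noindent\textbf{Step 3.} We prove that $\liminf\sigma_\ep(V)\ge\cP_i$. For type (a), fix a large $S$. By \eqref{ue}, \eqref{close} and \eqref{trap}, a path starting in $U_i$ satisfies $Y_S\in U_i$ and $\int_0^SV(Y)\ge S(\cP_i-\eta)$ with probability tending to one. It suffices to iterate.

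For type (b), let $z\in K_i$ and $Y_0=z+\sqrt\ep\,v$ with $|v|\le1$. As $\ep\to0$, $(Y_S-\vp_Sz)/\sqrt\ep$ converges in law, uniformly in $z$ and $v$, to the Gaussian with mean $\Phi_0v$ and covariance
\[
\Gamma=2\int_0^S\Phi_s\Phi_s^T\,ds,\qquad\Phi_s=D\vp_{S-s}(\vp_sz).
\]
The first and last unit intervals of integration give $\Gamma\ge c(\mathrm{Id}+\Phi_0\Phi_0^T)$. The $E^{cs}$ component of the centered Gaussian has covariance $O(S)$. Its $E^u$ component is the image under $\Phi_0$ of a Gaussian with bounded covariance. Fischer's inequality thus gives $\det\Gamma\le CS^NJ_S(z)^2$. So the Gaussian density on the unit ball is at least $cS^{-N/2}/J_S(z)$.

Fix $S$ large and $\de$ small. For small $\ep$ and all $z\in K_i$, $x\in B(z,\sqrt\ep)$, we obtain
\[
\PP_x\Big(|Y_S-\vp_Sz|<\sqrt\ep,\ \sup_{t\le S}|Y_t-\vp_tz|\le\de/3\Big)\ge e^{-\eta S}/J_S(z).
\]
Iterate this bound $k$ times. The tubes of radius $\de/3$ around the orbits of a $(kS,\de)$-separated set $E$ define disjoint events. Hence
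\[
\int_\Omega\E_xe^{\int_0^{kS}V(Y_t)dt}\,dx\ge c\,\ep^{N/2}e^{-2\eta kS}\,\Sigma_{kS}(E).
\]
Maximizing over $E$ and letting $k\to\infty$ gives $\sigma_\ep(V)\ge\cP_i-3\eta$.

For type (c), replace the ball $B(z,\sqrt\ep)$ by $\{|y|<\sqrt\ep,\ \varrho<\ep^{3/4}\}$. The drift of $\varrho(Y)$ is at most $-c$. So, with probability tending to one, $\varrho(Y)$ stays below $2\ep^{3/4}$ on $[0,S]$ and ends below $\ep^{3/4}$. The reflection does not act on $y$. Hence $y(Y)/\sqrt\ep$ converges to the Ornstein--Uhlenbeck process with drift matrix $B$. The argument for type (b) now applies with $\Phi_s=e^{(S-s)B}$ and $E=\{z\}$. This completes the proof. \qed

\end{document}
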